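\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Divergence of spectral decompositions]
{Divergence of spectral decompositions of Hill operators with general
trigonometric polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hill operator $Ly=-y''+v(x)y$, $0\le x\le\pi$, with periodic
or antiperiodic boundary conditions and a complex potential
$$
v(x)=\sum_{k=-R}^{S}v_ke^{2ikx},\qquad R,S\ge1,\quad v_{-R}v_S\ne0 .
$$
If $R\ne S$ or $|v_{-R}|\ne|v_S|$, we prove that the root functions
contain a basis of $L^2([0,\pi])$ if and only if all but finitely many
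eigenvalues have geometric multiplicity two. We reduce this condition to
a finite algebraic test. In particular, for $v=ae^{-2iRx}+be^{2iSx}$,
$ab\neq0$, $R\ne S$, there is a basis exactly when the boundary conditions
are antiperiodic and $R,S$ are both even. When $R=S$ and
$|v_{-S}|=|v_S|$, we give an explicit criterion off an exceptional set,
and show that on this set the answer can depend on the rationality of a
parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $L=L_{Per^\pm}(v)$ be the Hill operator
\begin{equation}\label{1.1}
Ly=-y''+v(x)y,\qquad 0\le x\le\pi,
\end{equation}
with the boundary conditions
$$
Per^\pm:\quad y(\pi)=\epsilon y(0),\quad y'(\pi)=\epsilon y'(0),
\qquad\epsilon=\pm1 .
$$
Put $\Gamma=2\mathbb N$ if $\epsilon=1$ and $\Gamma=2\mathbb N-1$ if
$\epsilon=-1$. Our potentials are the complex trigonometric polynomials
\begin{equation}\label{1.2}
v(x)=\sum_{k=-R}^{S}v_ke^{2ikx},\qquad R,S\ge1,\quad v_{-R}v_S\ne0 .
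\end{equation}
A root function is a nonzero element of some $\ker(L-\lambda)^k$. We say
that $L$ has the {\em basis property} if $L^2([0,\pi])$ has a basis
consisting of root functions.

We use the following standard facts (see \cite{MW,DM06,SS03}). The
eigenvalues of $L$, with their algebraic multiplicities, are the zeros of
$\Delta(\lambda)-2\epsilon$, where $\Delta$ is the Hill discriminant.
Apart from finitely many, they form pairs $\lambda_n^\pm=n^2+O(1)$,
$n\in\Gamma$, $n>N$. The Riesz projections $P_n$ of these pairs, together
with the projection of the remaining eigenvalues, give an unconditional
decomposition of $L^2([0,\pi])$. The words {\em simple} and {\em double}
refer to algebraic multiplicity.

\begin{Remark}\label{rem}
If all but finitely many eigenvalues are double, then there is a Riesz
basis of root functions. It suffices to take an orthonormal basis in the
range of $P_n$ for each large $n$.
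\end{Remark}

By Gasymov's theorem \cite{Ga}, this remark covers the polynomials with
frequencies of one sign only. This is why we assume $R,S\ge1$.

The basis property may fail when infinitely many eigenvalues are simple,
as Makin \cite{Ma} and Djakov and Mityagin \cite{DM06} discovered.
General criteria were found by Gesztesy and Tkachenko \cite{GT} and by
Djakov and Mityagin \cite{DM12}. For trigonometric polynomials they are
hard to apply, since they compare two quantities that decay faster than
exponentially and are subject to cancellations.

In \cite{DM11} the case $R=S=1$ was settled, and so was the case $R=S=2$
provided that neither of the numbers $-v_{\pm1}^2/(4v_{\pm2})$ is the
square of an integer. The work closest to ours is \cite{DM13}, which deals
with
\begin{equation}\label{1.3}
v(x)=ae^{-2iRx}+be^{2iSx},\qquad ab\ne0,\quad R\ne S .
\end{equation}
There Djakov and Mityagin prove that the basis property fails for $Per^+$,
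and that it fails for $Per^-$ if $R$ and $S$ are odd or if $R=1$, $S\ge3$.
As far as we know, the other antiperiodic cases have remained open. The
case $R=1$, $S=2$ is posed as a problem in \cite{DMq}.

We call a potential (\ref{1.2}) {\em balanced} if $R=S$ and
$|v_{-S}|=|v_S|$, and {\em unbalanced} otherwise. In this paper we solve
the problem for all unbalanced potentials. Theorem~\ref{main} in Section~4
says that for them the following are equivalent:
\begin{itemize}
\item $L$ has the basis property;
\item all but finitely many eigenvalues have geometric multiplicity two;
\item $v(x+\pi/2)$ is a Darboux transform of $v(x)$, of odd order for
$Per^+$ and of even order for $Per^-$.
\end{itemize}
The last condition is a finite linear algebra problem. Unless
$R\equiv S\equiv2\pmod4$, it holds only for $Per^-$ and only if $v$ has
period $\pi/2$. For the potentials (\ref{1.3}) it follows that there is a
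basis if and only if the boundary conditions are antiperiodic and $R,S$
are both even (Theorem~\ref{two}).

Section~5 treats balanced potentials. Theorem~\ref{generic} gives an
explicit criterion on an open dense set of them. Theorem~\ref{arith} shows
that no algebraic test can cover them all: there is a polynomial family
$v_\sigma$ with $R=S=4$ that has the basis property exactly when $\sigma$
is rational.

Instead of the sums over walks of \cite{DM11,DM13}, we use solutions that
decay as $\im x\to\pm\infty$ (Section~2). Such solutions and their
Wronskians are classical tools, see \cite{Si,DT}. Complex WKB analysis was
applied to the spectral gaps of real trigonometric polynomials by Grigis
\cite{Gr}. The main new step is in Section~3. We show that if the
quantities in question cancel to exponential accuracy along an arithmetic
progression, then an exact identity holds between the Floquet solutions.
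This identity determines the eigenfunctions, so the size of the cancelled
quantities never has to be found.

\section{Subdominant solutions and the monodromy matrix}

1. Throughout, $\lambda=\mu^2$ and $W(y,z)=yz'-y'z$. A {\em solution} is a
solution of $-y''+vy=\lambda y$; it is entire in $x$. For large $\rho$ put
$$
\Sigma=\{\mu:\ |\arg\mu|\le\pi/3,\ \re\mu\ge\rho\}.
$$
A quantity is {\em negligible} if it is $O(e^{-C|\mu|})$ for every $C$.
Set
$$
\ell_+(\mu)=\frac\mu S\Big(\log\frac{2\mu}{|v_S|^{1/2}}-1\Big),\qquad
\ell_-(\mu)=\frac\mu R\Big(\log\frac{2\mu}{|v_{-R}|^{1/2}}-1\Big).
$$
Choose a real $\xi_0$ with $v_Se^{2iS\xi_0}<0$, and let
$\xi_j=\xi_0+\pi j/S$.

\begin{Lemma}\label{sub}
There are solutions $\psi_j(x,\lambda)$, $j\in\mathbb Z$, entire of order
at most $1$ in $\lambda$, with the following properties.

(a) $\psi_{j+S}(x)=\psi_j(x-\pi)$, and $w_j:=W(\psi_j,\psi_{j+1})$ is a
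nonzero constant independent of $\lambda$.

(b) For $\mu\in\Sigma$, locally uniformly in $x\in\mathbb C$,
\begin{equation}\label{2.1}
\psi_j=a_j(\mu)e^{-i\mu x}\big(1+O(1/\mu)\big),\qquad
a_j(\mu)=e^{\ell_+(\mu)+i\mu\xi_j+o(|\mu|)},
\end{equation}
where $a_j$ is analytic.
\end{Lemma}

By Cauchy's estimate, (\ref{2.1}) may be differentiated in $x$.

\begin{proof}
Take $h$ so large that $|v/(v_Se^{2iSx})-1|<1/10$ for $\im x\le-h$, and
put $x_j=\xi_j-ih$. In this half-plane let $p_j=\sqrt{-v}$ and
$p_j^{-1/2}$ be the branches that are close to positive numbers on the ray
$x=\xi_j-i\eta$, $\eta\ge h$. Then $p_{j+1}=-p_j$ and
$p_{j+1}^{-1/2}=ip_j^{-1/2}$.

In the variables $\zeta=i\int p_j\,dx$ and $Y=p_j^{1/2}y$ the equation
becomes
$$
Y_{\zeta\zeta}=\big(1+O((1+|\lambda|)|\zeta|^{-2})\big)Y .
$$
Successive approximations along the rays $\zeta+\mathbb R_+$ give a
solution that is entire in $\lambda$, is $O(e^{C|\lambda|})$ on compact
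sets, and satisfies
$$
\psi_j\sim p_j^{-1/2}\exp\Big(-i\int_{x_j}^xp_j\Big),\qquad
\im x\to-\infty,\quad|\re x-\xi_j|\le\frac{3\pi}{4S}.
$$
This normalization gives $\psi_{j+S}(x)=\psi_j(x-\pi)$. Computing the
Wronskian at infinity on the line $\re x=\xi_j+\pi/(2S)$, we get
\begin{equation}\label{2.2}
w_j=-2\exp\Big(-i\int_{x_j}^{x_{j+1}}p_j\,dx\Big).
\end{equation}

For (b) put $q=\sqrt{\lambda-v}$. The Liouville--Green theorem
\cite[Ch.~6, Thm~11.1]{Ol} says that if $\re(-i\int q\,dx)$ increases
along a path coming from infinity, then the recessive solution is a
constant multiple of $q^{-1/2}e^{-i\int q}$, with relative error at most
$e^{\mathcal V}-1$. Here $\mathcal V=\int|q^{-1/2}(q^{-1/2})''|\,|dx|$.

On the ray $x=\xi_j-i\eta$ we have $|\arg q|\le\pi/3$ and
$|q|\asymp|\mu|+e^{S\eta}$. Given a compact set, we go up the ray to a
fixed point, so low that the segments from it to the set make angles at
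most $\pi/12$ with the vertical. On these segments $q=\mu+O(1/\mu)$. The
resulting paths are admissible, and
$$
\mathcal V\le C\int_0^\infty\frac{e^{2S\eta}\,d\eta}{(|\mu|+e^{S\eta})^3}
=O(1/|\mu|).
$$
Comparing the normalizations at infinity, we obtain the first formula in
(\ref{2.1}) with
\begin{equation}\label{2.3}
a_j=\mu^{-1/2}e^{I_j+i\mu x_j},\qquad
I_j=\int_h^\infty(q-p_j)(\xi_j-i\eta)\,d\eta .
\end{equation}

The integrand is $\lambda/(q+p_j)$. Replacing $-v$ by $|v_S|e^{2S\eta}$
changes it by
$$
O\big(|\mu|^2e^{(S-2)\eta}(|\mu|+e^{S\eta})^{-2}\big).
$$
By dominated convergence, $I_j$ changes by $o(|\mu|)$. The new integral is
elementary and equals $\ell_+(\mu)-\mu h+O(1)$.
\end{proof}

Applying the lemma to $v(-x)$ and then changing the sign of $x$, we get
solutions $\chi_j=\check a_j(\mu)e^{i\mu x}(1+O(1/\mu))$. Each
construction below has such a reflected version, in which $R$ and $\ell_-$
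replace $S$ and $\ell_+$. We distinguish the two versions by the signs
$\pm$. The discriminant is the same for both. Put
$$
\psi=\psi_0/a_0,\qquad\chi=\chi_0/\check a_0,\qquad B^+=W(\psi_0,\psi_S).
$$
Then $W(\psi,\chi)=2i\mu(1+O(1/\mu))$.
\bigskip

2. Let $\mathcal O$ be the ring of even entire functions $F(\mu)$ of
exponential type with $\limsup_{t\to+\infty}t^{-1}\log|F(t)|\le0$. It
contains $\Delta(\mu^2)$. The indicator $h_F$ of a nonzero entire function
of exponential type is continuous, is unchanged by translations of $\mu$,
and satisfies $h_F(0)+h_F(\pi)\ge0$; see \cite[Ch.~I]{Le}. Hence every
$F\in\mathcal O$ satisfies $|F|\le e^{o(|\mu|)}$ in horizontal strips, and
\begin{equation}\label{2.4}
F\in\mathcal O,\quad F(t+i)=O(e^{-\delta t})\ \ (t\to+\infty),\quad
\delta>0\quad\Longrightarrow\quad F\equiv0 .
\end{equation}

If $y$ is a solution and the numbers $Q_j=W(\psi_j,y)$ are nonzero, then
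\begin{equation}\label{2.5}
W(\psi_l,\psi_k)=Q_lQ_k\sum_{j=l}^{k-1}\frac{w_j}{Q_jQ_{j+1}},\qquad l<k .
\end{equation}
Indeed, take $z$ with $W(z,y)=1$ and write $\psi_j=Q_j(z+c_jy)$. Then
$W(\psi_l,\psi_k)=Q_lQ_k(c_k-c_l)$, and the sum telescopes.

\begin{Lemma}\label{ring}
All $W(\psi_l,\psi_k)$ belong to $\mathcal O$, and $B^+\not\equiv0$.
\end{Lemma}

\begin{proof}
Take $y=\chi$, so that $Q_j=2i\mu a_j(1+O(1/\mu))$. The $j$th term on the
right of (\ref{2.5}) is
$$
\exp\big(i\mu(\xi_l+\xi_k-\xi_j-\xi_{j+1})+o(|\mu|)\big).
$$
Thus the Wronskian is of exponential type in $\pm\Sigma$ and is at most
$e^{o(\mu)}$ for $\mu>0$. It has order at most $2$ in $\mu$, and the two
remaining sectors have opening $\pi/3$. So the Phragm\'en--Lindel\"of
principle applies to them. On the ray $\arg\mu=\pi/4$ one term dominates,
and therefore $B^+\not\equiv0$.
\end{proof}

3. Let $My=y(\cdot+\pi)$ be the monodromy operator on the space of
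solutions. Define its matrix by
$$
M\chi=m_{11}\chi+m^-\psi,\qquad M\psi=m^+\chi+m_{22}\psi .
$$
Taking Wronskians, we find that in $\Sigma$
\begin{gather}
m_{11}=e^{i\pi\mu}(1+O(1/\mu)),\qquad
m_{22}=e^{-i\pi\mu}(1+O(1/\mu)),\label{2.6}\\
m^+=-\frac{B^+}{a_0^2\,W(\psi,\chi)},\qquad
m^-=\frac{B^-}{\check a_0^2\,W(\psi,\chi)}.\label{2.7}
\end{gather}
Consequently, for $|\mu-n|\le3$,
\begin{equation}\label{2.8}
|m^\pm|=|B^\pm|\,e^{-2\ell_\pm(n)+o(n)},\qquad|B^\pm|\le e^{o(n)} .
\end{equation}
In particular, $m^\pm$ and their derivatives are negligible for
$|\im\mu|\le2$. We also have
\begin{equation}\label{2.9}
\Delta^2-4=m_0^2+4m^+m^-,\qquad m_0:=m_{11}-m_{22}.
\end{equation}

Below, $\mu_n=n+O(1/n)$ denotes the square root of either of
$\lambda_n^\pm$, for large $n\in\Gamma$. At $\mu_n$ the operator
$M-\epsilon I$ is nilpotent. Part (c) of the next lemma is a form of the
criterion in \cite{DM12}.

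\begin{Lemma}\label{crit}
(a) $m_{11}(\mu_n)-\epsilon$ is negligible.

(b) At double eigenvalues, $B^+B^-$ is negligible.

(c) $L$ has the basis property if and only if $|m^+|\asymp|m^-|$ at the
large simple eigenvalues. In that case there is a Riesz basis of root
functions.
\end{Lemma}

\begin{proof}
(a) By nilpotency, $(m_{11}-\epsilon)^2=-m^+m^-$.

(b) The function (\ref{2.9}) vanishes at $\mu_n$ together with its
derivative, and $|m_0'(\mu_n)|\to2\pi$. By Cauchy's estimate and
(\ref{2.8}),
$$
2|m^+m^-|^{1/2}=|m_0|\le|(m^+m^-)'|\le e^{-2\ell_+(n)-2\ell_-(n)+o(n)} .
$$
Using (\ref{2.8}) again, we get
$|B^+B^-|\le e^{-2\ell_+(n)-2\ell_-(n)+o(n)}$.

(c) Let $f=\alpha\chi+\beta\psi$, $|\alpha|^2+|\beta|^2=1$, be the
eigenfunction of a simple eigenvalue. The matrix of $M-\epsilon I$ is a
nonzero multiple of
$\left(\begin{smallmatrix}\alpha\beta&-\alpha^2\\
\beta^2&-\alpha\beta\end{smallmatrix}\right)$. Hence
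$|m^+|:|m^-|=|\alpha|^2:|\beta|^2$. The Riesz projection of the eigenvalue
is $g\mapsto f\int_0^\pi gf\big/\int_0^\pi f^2$, and its norm is
\begin{equation}\label{2.10}
\frac{\|f\|^2}{|\int_0^\pi f^2\,dx|}
=\frac{\pi+O(1/n)}{|2\pi\alpha\beta+O(1/n)|}.
\end{equation}
So $|m^+|\asymp|m^-|$ means that these projections are uniformly bounded.

They annihilate the root functions of all other eigenvalues. Therefore
they are coordinate projections of any basis of root functions, and their
boundedness is necessary. Conversely, if they are bounded, then the angles
between the two eigenfunctions in the range of $P_n$ are bounded below.
Taking orthonormal bases in the blocks with a double eigenvalue, we obtain
a Riesz basis.
\end{proof}

\section{Cancellations and exact identities}

1. By (\ref{2.6}) there is an analytic function
$\kappa_0=\mu+O(1/\mu)$ in $\Sigma$ with $e^{i\pi\kappa_0}=m_{11}$. In the
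half-strip
$$
\Omega=\{\mu:\ \re\mu>\rho,\ 1/8<\im\mu<2\}
$$
the function $|m_0|$ is bounded below. Hence $M$ has there the eigenvalues
$z^{\pm1}$, where $z=e^{i\pi\kappa}$ and $\kappa-\kappa_0$ is negligible.
Let $f_\pm$ be the corresponding Floquet solutions. We may take
\begin{equation}\label{3.1}
f_+=\chi+\frac{m^-}{z-m_{22}}\,\psi ,
\end{equation}
where the coefficient of $\psi$ is negligible.

For an integer $c$, a solution $y$ and a number $k$, put
$$
\mathcal H_c(y,k)=Q_0Q_1\sum_{j=0}^{S-1}e^{2\pi ij(k-c)/S}
\frac{w_j}{Q_jQ_{j+1}},\qquad Q_j=W(\psi_j,y).
$$
We need two versions of this sum:
$$
G_c^+=\mathcal H_c(\chi,\kappa_0)\ \text{ in }\Sigma,\qquad
H_c^+=\mathcal H_c(f_+,\kappa)\ \text{ in }\Omega .
$$
The first is analytic in a whole sector. The second will turn out to be
algebraic over $\mathcal O$. They have the following properties.

(i) $|G_c^+|\le e^{o(|\mu|)}$ in $\Sigma$. Indeed, by (\ref{2.1}),
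$Q_0Q_1/(Q_jQ_{j+1})=e^{-2\pi ij\mu/S+o(|\mu|)}$ for $y=\chi$.

(ii) $H_c^+-G_c^+$ is negligible in $\Omega$. This follows from
(\ref{2.1}) and (\ref{3.1}).

(iii) If $n\equiv c\pmod S$, then $|G_c^+(\mu_n)|\le e^{o(n)}|B^+(\mu_n)|$
up to a negligible term. Indeed, $\kappa_0(\mu_n)-n$ is negligible by
Lemma~\ref{crit}(a), and $\mathcal H_c(\chi,n)=B^+Q_1/Q_S$ by (\ref{2.5}).

The same holds for the reflected functions $G_c^-$ and $H_c^-$.

\begin{Lemma}\label{interp}
Let $G$ be analytic in $\Sigma$, with $|G|\le e^{o(|\mu|)}$. Suppose that
$|G(\mu_n)|\le e^{-\delta n}$ for all large $n\equiv c\pmod T$, where
$\delta>0$. Then $G(t+i)=O(e^{-\delta't})$ as $t\to+\infty$, for some
$\delta'>0$.
\end{Lemma}

\begin{proof}
Let $k=[\eta t]$, where $0<\eta\le1/(20T)$. Interpolate $G$ at the first
$k$ of these nodes with $n\ge t$. They lie within $2Tk$ of $t+i$, and the
$j$th and $l$th nodes are at least $T|j-l|/2$ apart. So the Lagrange
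polynomial at $t+i$ is bounded by
$$
e^{-\delta t}\sum_{j=1}^k\frac{(4k)^{k-1}}{(j-1)!\,(k-j)!}
=e^{-\delta t}\frac{(8k)^{k-1}}{(k-1)!}\le e^{-\delta t}(8e)^k .
$$
Hermite's formula on the circle $|\mu-t|=t/2$ bounds the remainder by
$e^{o(t)}4^{-k}$. It remains to choose $\eta$ so that
$(8e)^\eta<e^{\delta}$.
\end{proof}

\begin{Lemma}\label{exact}
Suppose that $|B^+B^-|(\mu_n)\le e^{-\delta n}$ for some $\delta>0$ and all
large $n\in\Gamma$. Then for each $c\in\Gamma$ either $H_c^+\equiv0$ or
$H_c^-\equiv0$.
\end{Lemma}

\begin{proof}
By (i) and (iii), Lemma~\ref{interp} applies to $G_c^+G_c^-$ with
$T=2RS$. By (ii), $H=H_c^+H_c^-$ satisfies $H(t+i)=O(e^{-\delta't})$.

Among the meromorphic functions in $\Omega$, those algebraic over
$\mathcal O$ form a field. This field contains $e^{i\pi\kappa/S}$, which
is a root of $Z^{2S}-\Delta Z^S+1$. For $y=f_+$ we have $Q_{j+S}=zQ_j$.
Therefore the identity
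$B^+\psi_j=W(\psi_j,\psi_S)\psi_0+W(\psi_0,\psi_j)\psi_S$ gives
$$
B^+Q_j/Q_0=W(\psi_j,\psi_S)+zW(\psi_0,\psi_j).
$$
By Lemma~\ref{ring}, all $Q_j/Q_0$ lie in the field. Hence so does
$H_c^+$, and likewise $H_c^-$.

If $H\not\equiv0$, there is a relation
$$
F_0+F_1H+\dots+F_kH^k=0,\qquad F_j\in\mathcal O,\quad F_0\not\equiv0 .
$$
It shows that $F_0(t+i)$ decays exponentially, which contradicts
(\ref{2.4}). Thus $H\equiv0$, and one of its two factors vanishes
identically.
\end{proof}

2. Next we see what the identity $H_c^+\equiv0$ means for the
eigenfunctions.

\begin{Lemma}\label{local}
Let $H_c^+\equiv0$, and let $n\in\Gamma$, $n\equiv c\pmod S$, be large. If
$M(\mu_n)\ne\epsilon I$, then the eigenvalue $\mu_n^2$ is simple and its
eigenfunction is a multiple of some $\psi_j$.
\end{Lemma}

\begin{proof}
Put $\theta=e^{2\pi i(\kappa-c)/S}$, $Q_j=W(\psi_j,f_+)$ and
$r_j=W(\psi_j,f_-)/Q_j$. Then
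$$
r_{j+1}-r_j=\frac{w_jW(f_+,f_-)}{Q_jQ_{j+1}},\qquad
r_{j+S}=z^{-2}r_j,\qquad\theta^S=z^2 .
$$
In particular, $\theta^jr_j$ has period $S$ in $j$. Since $\theta\ne1$ in
$\Omega$, summation by parts turns $H_c^+\equiv0$ into
\begin{equation}\label{3.2}
\sum_{j=0}^{S-1}\theta^jr_j\equiv0 .
\end{equation}
This identity does not depend on the normalization of $f_\pm$.

The disc $\mathcal D=\{|\mu-n|<1/4\}$ meets $\Omega$. In it
$\Delta=2\cos\pi\mu+O(1/n)$, and $\Delta^2-4$ has exactly two zeros,
counted with multiplicity. Continue (\ref{3.2}) analytically along a path
in $\mathcal D$ that ends at $\mu_n$ and otherwise avoids these zeros.
Along the path $|\kappa-n|<1/2$, so $\kappa\to n$ and $\theta\to1$.

The operator $M(\mu_n)$ has only one eigenvector $f$, up to a factor. So
we may normalize $f_\pm$ so that both tend to $f$. Let $J$ be the set of
those $j$ for which $\psi_j(\cdot,\mu_n^2)$ is a multiple of $f$. If
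$j\notin J$, then $r_j\to1$. Hence (\ref{3.2}) forces $J\ne\emptyset$.

It remains to exclude a double eigenvalue. Suppose that $\mu_n^2$ is
double. Since $\xi_0$ can be replaced by any $\xi_j$, we may assume that
$0\in J$ and $f=\psi$. Then $1\notin J$, and at $\mu_n$
$$
m^+=0,\qquad m_{11}=m_{22}=\epsilon,\qquad m^-\ne0 .
$$
By (\ref{2.9}), $m^+$ vanishes at $\mu_n$ to at least the second order.

The multiplier $z$ is now analytic in $\mathcal D$. It equals
$e^{i\pi\mu}+O(1/n)$ near $\partial\mathcal D$, hence throughout
$\mathcal D$. So $z-m_{22}$ and $z^{-1}-m_{11}$ have simple zeros at
$\mu_n$, with derivatives of modulus $2\pi+o(1)$. Near $\mu_n$ we have
$f_\pm=\psi+\tau_\pm\chi$, where
$$
\tau_+=\frac{z-m_{22}}{m^-},\qquad\tau_-=\frac{m^+}{z^{-1}-m_{11}} .
$$
Both $\tau_\pm$ vanish at $\mu_n$. The numbers $1/\tau_+'(\mu_n)$ and
$\tau_-'(\mu_n)$ are negligible.

For $j\in J$ the function $u_j=W(\psi_j,\psi)/W(\psi_j,\chi)$ vanishes at
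$\mu_n$. By (\ref{2.1}) it is bounded in $\mathcal D$, uniformly in $n$,
so $u_j'(\mu_n)=O(1)$. Therefore
$$
r_j=\frac{u_j+\tau_-}{u_j+\tau_+}\ \longrightarrow\
\frac{u_j'+\tau_-'}{u_j'+\tau_+'}(\mu_n),
$$
and this limit is negligible. Thus the sum in (\ref{3.2}) tends to the
number of residues modulo $S$ outside $J$, up to a negligible term. This
number is at least $1$, a contradiction.
\end{proof}

By reflection, the lemma also holds with $H_c^-$, $R$ and $\chi_j$ in
place of $H_c^+$, $S$ and $\psi_j$.

\begin{Proposition}\label{key}
Suppose that all but finitely many eigenvalues of $L$ are double, or that
$v$ is unbalanced and $L$ has the basis property. Then
$M(\mu_n)=\epsilon I$ for all large $n\in\Gamma$.
\end{Proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{exact}. At double eigenvalues it
holds by Lemma~\ref{crit}(b). Infinitely many simple eigenvalues can occur
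only under the second assumption. At them, Lemma~\ref{crit}(c) and
(\ref{2.8}) give
$$
|B^+|e^{-2\ell_+(n)}=|B^-|e^{-2\ell_-(n)+o(n)} .
$$
For an unbalanced potential $|\ell_+(n)-\ell_-(n)|\ge\delta n$ with some
$\delta>0$. Since $|B^\pm|\le e^{o(n)}$, it follows that
$|B^+B^-|\le e^{-2\delta n+o(n)}$.

The functions $H_c^\pm$ depend only on $c$ modulo $RS$. By
Lemmas~\ref{exact} and~\ref{local}, every large eigenvalue with
$M\ne\epsilon I$ is therefore simple, with an eigenfunction
$e^{\pm inx}+O(1/n)$. Under the first assumption this is impossible. Under
the second, the norm (\ref{2.10}) would be at least a constant times $n$,
so there are only finitely many such eigenvalues.
\end{proof}

\section{Unbalanced potentials}

1. We now describe the potentials for which $M(\mu_n)=\epsilon I$ for all
large $n\in\Gamma$. They are called semifinite-gap in \cite{HV}. A tilde
denotes the shift $x\mapsto x+\pi/2$, and $L$, $\tilde L$ also stand for
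the differential expressions with the potentials $v$, $\tilde v$. An {\em
intertwiner} is a monic differential operator $K$ whose coefficients are
$\pi$-periodic trigonometric polynomials and which satisfies
$$
KL=\tilde LK .
$$
The first half of the next proof adapts a classical argument for Borg's
half-period theorem; compare \cite{Ho}.

\begin{Lemma}\label{darboux}
$M(\mu_n)=\epsilon I$ for all large $n\in\Gamma$ if and only if there is
an intertwiner of order $\nu$ with $(-1)^\nu=-\epsilon$.
\end{Lemma}

\begin{proof}
Suppose that $M(\mu_n)=\epsilon I$ for $n\in\Gamma$, $n>N$. Let
$\Pi(\lambda)=\prod(1-\lambda/\mu_n^2)$, the product being over these $n$.
By Hadamard's theorem, $(\epsilon\Delta-2)/\Pi^2$ is a polynomial. Hence
$|\Pi(\mu^2)|\ge|\mu|^{-C}e^{\pi|\im\mu|/2}$ on the large circles
$|\mu|\in\mathbb N+1/2$. For a solution $y$ put
$$
\hat y(x)=\frac{y(x+\pi/2)-\epsilon y(x-\pi/2)}{\Pi(\lambda)},
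\qquad\text{so that}\quad\tilde L\hat y=\lambda\hat y .
$$
Using the fundamental system normalized at $x\in\mathbb R$, write
$\hat y=A(x,\lambda)y'+C(x,\lambda)y$. The functions $A$ and $C$ are
smooth and $\pi$-periodic in $x$. They are entire in $\lambda$, because
the numerator vanishes at the zeros of $\Pi$. Their numerators are
$O(e^{\pi|\im\mu|/2})$, so they are polynomials:
$A=\sum A_k\lambda^k$, $C=\sum C_k\lambda^k$.

The operator $K=\sum(A_k\partial+C_k)L^k$ satisfies $Ky=\hat y$ for all
solutions and all $\lambda$. Hence $K\ne0$ and $KL=\tilde LK$. Compare
coefficients in this equation. The leading coefficient of $K$ is constant,
and the derivative of each lower one is a differential polynomial in $v$,
$\tilde v$ and the higher ones. Being periodic, all coefficients are
trigonometric polynomials. Finally, let $\mu\to\infty$ through
$\mathbb N+1/2$. By (\ref{2.1}), $K\chi(0)/K\psi(0)\to(-1)^\nu$, while
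$\hat\chi(0)/\hat\psi(0)\to-\epsilon$.

Conversely, given $K$, the map $y\mapsto(Ky)(\cdot-\pi/2)$ acts on
solutions and commutes with $M$. By (\ref{2.1}), its matrix at $\mu_n$ in
the basis $\chi,\psi$ is a nonzero multiple of
$$
\operatorname{diag}\big(1,(-1)^\nu e^{i\pi n}\big)+O(1/n)
=\operatorname{diag}(1,-1)+O(1/n).
$$
This matrix has distinct eigenvalues. So $M(\mu_n)$ is diagonalizable, and
therefore equals $\epsilon I$.
\end{proof}

2. Any differential operator with trigonometric polynomial coefficients
acts on solutions by
$$
Ky=Ay'+(E-A'/2)y,
$$
where $A$ and $E$ are trigonometric polynomials in $x$ with coefficients
in $\mathbb C[\lambda]$. Put $D=\tilde v-v$ and $u=(\tilde v+v)/2$.
Differentiating twice, we see that $KL=\tilde LK$ is equivalent to
\begin{equation}\label{4.1}
2E'=DA,\qquad DE=-\tfrac12A'''+2(u-\lambda)A'+u'A .
\end{equation}
Let $K$ be an intertwiner of order $\nu$, with $(-1)^\nu=-\epsilon$.
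Together with $(A,E)$, the pair $(\epsilon\tilde A,-\epsilon\tilde E)$
solves (\ref{4.1}), and it gives an operator with the same leading term.
By averaging, we may assume that
\begin{equation}\label{4.2}
\tilde A=\epsilon A .
\end{equation}
We refer to $k$ as the frequency of $e^{2ikx}$, and write $\deg$ for the
highest frequency.

\begin{Lemma}\label{degree}
Let $K$ be an intertwiner as above. If $\tilde v=v$, then its order is
even. If $\tilde v\ne v$, then $R\equiv S\equiv2\pmod4$, $v_k=0$ for all
odd $k\notin[-R/2,S/2]$, and there are integers $s_\pm\ge0$ with
\begin{equation}\label{4.3}
v_{S/2}^2=-4s_+^2v_S,\qquad v_{-R/2}^2=-4s_-^2v_{-R}.
\end{equation}
In the latter case the frequencies of $A$ lie in $[R/2-s_-,\,s_+-S/2]$.
\end{Lemma}

\begin{proof}
Suppose that $A\ne0$, and let $\alpha=\deg A$. Denote by $A_*$ the
coefficient of $e^{2i\alpha x}$ in $A$. If $\deg u=S$, the coefficient at
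frequency $\alpha+S$ on the right of the second equation (\ref{4.1}) is
\begin{equation}\label{4.4}
2i(2\alpha+S)v_SA_* .
\end{equation}
If $D=0$, this forces $\alpha=-S/2$. By reflection the lowest frequency of
$A$ is $R/2$, which is absurd. So $A=0$ in this case, and the order is
even.

Now let $D\ne0$. Then $A\ne0$ and $E\ne0$ by (\ref{4.1}), and $d=\deg D$
is odd. If $\nu$ is odd, the leading coefficient of $A$ in $\lambda$ is a
nonzero constant, so $\alpha\ge0$. If $\nu=2r$, then
$E=\pm\lambda^r+\cdots$ and $A=A_{r-1}\lambda^{r-1}+\cdots$. The second
equation gives $\pm D=-2A_{r-1}'$, so $\alpha\ge d$. In both cases
$\alpha\ge\min(0,d)$.

Let $\gamma=\deg E$. By the first equation, either $\gamma=d+\alpha$ or
$\gamma=0>d+\alpha$. If $S$ were odd, then $d=S$. The left side of the
second equation would have degree at least $2S+\alpha$, and the right side
degree less than $S+\alpha$. Hence $S$ is even, $\deg u=S$ and $d<S$.

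If $\alpha=-S/2$, then $\nu$ is even, and $\alpha$ is odd by (\ref{4.2}).
Also $d\le\alpha<0$, so $v_k=0$ for all odd $k>0$. The claims about $S$
hold with $s_+=0$.

If $\alpha\ne-S/2$, then $d+\gamma=S+\alpha$ by (\ref{4.4}). The value
$\gamma=0$ would give $\alpha=d-S<\min(0,d)$. Hence $\gamma=d+\alpha$, and
$d=S/2$ is odd. Let $E_*$ be the coefficient of $e^{2i\gamma x}$ in $E$.
The top terms of (\ref{4.1}) are
$$
4i\gamma E_*=-2v_dA_*,\qquad-2v_dE_*=4i\gamma v_SA_* .
$$
So $v_{S/2}^2=-4\gamma^2v_S$, and $\alpha\le|\gamma|-S/2$. The claims
about $R$ follow by reflection.
\end{proof}

\begin{Remark}\label{finite}
For $\tilde v\ne v$, the existence of an intertwiner with
$(-1)^\nu=-\epsilon$ is a finite problem. First one checks the conditions
of Lemma~\ref{degree}. They bound the frequencies of $A$, and hence of
$E$. Then one checks whether the finite homogeneous linear system
(\ref{4.1}), (\ref{4.2}) has a nonzero solution over $\mathbb C(\lambda)$.
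\end{Remark}

Indeed, after clearing denominators, such a solution gives an intertwiner.
Its order has the right parity by (\ref{4.2}), because the leading
coefficient of $A$ in $\lambda$ is constant if $\nu$ is odd, and has
derivative $\pm D/2$ if $\nu$ is even.
\bigskip

3. We can now state the main result.

\begin{Theorem}\label{main}
Let $v$ be an unbalanced potential (\ref{1.2}), and let
$L=L_{Per^\pm}(v)$. The following are equivalent.

(a) The root functions of $L$ contain a basis of $L^2([0,\pi])$.

(b) All but finitely many eigenvalues of $L$ are double.

(c) All but finitely many eigenvalues of $L$ have geometric multiplicity
two.

(d) There is an intertwiner of odd order (for $Per^+$) or of even order
(for $Per^-$).

If $R\not\equiv2$ or $S\not\equiv2\pmod4$, these conditions never hold for
$Per^+$, and they hold for $Per^-$ if and only if $v$ has period $\pi/2$.

For balanced potentials, (b), (c) and (d) are still equivalent, and they
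imply (a).
\end{Theorem}

\begin{proof}
Proposition~\ref{key} gives (b)$\Rightarrow$(c) for all $v$, and
(a)$\Rightarrow$(c) for unbalanced $v$. Clearly (c)$\Rightarrow$(b), and
(b)$\Rightarrow$(a) by Remark~\ref{rem}. Lemma~\ref{darboux} gives
(c)$\Leftrightarrow$(d). The statement about $R$ and $S$ follows from
Lemma~\ref{degree}, since $K=1$ is an intertwiner when $\tilde v=v$.
\end{proof}

\begin{Theorem}\label{two}
Let $v(x)=ae^{-2iRx}+be^{2iSx}$, where $ab\ne0$, $R,S\in\mathbb N$ and
$R\ne S$. The root functions of $L_{Per^-}(v)$ contain a basis if and only
if $R$ and $S$ are both even. Those of $L_{Per^+}(v)$ never contain a
basis.
\end{Theorem}

\begin{proof}
If $R$ or $S$ is odd, then $\tilde v\ne v$, and Lemma~\ref{degree} shows
that there is no intertwiner. If both are even, then $\tilde v=v$. So
$K=1$ is an intertwiner, and there is none of odd order. It remains to
apply Theorem~\ref{main}.
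\end{proof}

\section{Balanced potentials}

1. For balanced potentials $\ell_+=\ell_-$, and we need finer asymptotics
of $m^\pm$. Fix a root $v_S^{1/S}$. Let $\langle v^{k/S}\rangle$ be the
constant term in the expansion of $v^{k/S}=(v^{1/S})^k$ in decreasing
powers of $e^{2ix}$. Put $\omega=e^{2\pi i/S}$ and
$$
g_k^+=\frac{\langle v^{k/S}\rangle}{2k}
\int_0^1\frac{t^{-k/S}\,dt}{\sqrt{1-t}},\qquad
\phi_j^+(n)=\sum_{k=1}^{S-1}g_k^+\omega^{-jk}n^{1-2k/S}.
$$
The numbers $g_k^-$ and $\phi_j^-$ are defined in the same way from
$v(-x)$. For the gaps of real potentials, formulas of the following type
are due to Grigis \cite{Gr}.

\begin{Proposition}\label{asym}
For every potential (\ref{1.2}),
\begin{equation}\label{5.1}
|m^+(\mu_n)|=e^{-2\ell_+(n)}\bigg|\sum_{j=0}^{S-1}\omega^{-jn}
e^{\phi_j^+(n)}\Big(1+O\Big(\frac{\log n}n\Big)\Big)\bigg| .
\end{equation}
The reflected formula holds for $m^-$.
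\end{Proposition}

\begin{proof}
By (\ref{2.1}) and Cauchy's estimate, $(\log a_j)'=O(\log n)$ near $n$. So
$a_j(\mu_n)=a_j(n)(1+O(n^{-1}\log n))$. Also $a_S=e^{i\pi\mu}a_0$. Now
(\ref{2.5}) with $y=\chi$, together with (\ref{2.7}), (\ref{2.2}) and
(\ref{2.3}), gives
$$
|m^+(\mu_n)|=\bigg|\sum_{j=0}^{S-1}e^{-\Theta_j}
\Big(1+O\Big(\frac{\log n}n\Big)\Big)\bigg|,
$$
where, with $\lambda=n^2$,
$$
\Theta_j=I_j+I_{j+1}+i\int_{x_j}^{x_{j+1}}p_j\,dx+in(x_j+x_{j+1}).
$$

Between the rays $\re x=\xi_j$ and $\re x=\xi_{j+1}$, below $\im x=-h$,
there is exactly one zero $x^*$ of $\lambda-v$. Since $p_{j+1}=-p_j$, and
$q-p_j\to0$ at infinity, the first three terms of $\Theta_j$ add up to
$i\int q\,dx$. This integral is taken from $x_j$ to $x_{j+1}$ along a path
that passes below $x^*$, with $q$ continued analytically.

Let $x(V)$, $V\ge V_0$, be the curve between the two rays on which
$v=V>0$, where $V_0$ is large and fixed. Collapse the path onto this
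curve. On the bounded parts of the path $q=\pm n+O(1/n)$. Integrating by
parts, we obtain
$$
\Theta_j=2i\Big(nx(V_0)+\int_{x(V_0)}^{x^*}q\,dx\Big)+O\Big(\frac1n\Big)
=\int_{V_0}^{n^2}\frac{ix(V)\,dV}{\sqrt{n^2-V}}+O\Big(\frac1n\Big).
$$

After a cyclic renumbering, $v^{1/S}=\omega^jV^{1/S}$ on the $j$th curve.
Lagrange's inversion formula gives
$$
2ix(V)=\frac1S\log\frac V{|v_S|}+i\Big(\vartheta+\frac{2\pi j}S\Big)
-\sum_{k=1}^{S-1}\frac{\langle v^{k/S}\rangle}k\,\omega^{-jk}V^{-k/S}
+O\Big(\frac1V\Big),
$$
with a real constant $\vartheta$. The remainder contributes
$O(n^{-1}\log n)$ to $\Theta_j$. In the other terms we may replace $V_0$
by $0$ at the cost of $O(1/n)$. The result is
$$
\Theta_j=2\ell_+(n)+in(\vartheta+2\pi j/S)-\phi_j^+(n)+O(n^{-1}\log n),
$$
which proves (\ref{5.1}).
\end{proof}

Suppose that the sums in (\ref{5.1}) for $m^+$ and for $m^-$ both have
modulus at least $e^{-o(n)}$ along some sequence of indices. By
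(\ref{2.8}) and Lemma~\ref{crit}(b), the corresponding large eigenvalues
are then simple.

\begin{Theorem}\label{generic}
Let $v$ be balanced, with $S\ge3$, and suppose that neither of the numbers
$v_{\pm(S-1)}^S/v_{\pm S}^{S-1}$ lies in $(-\infty,0]$. Choose the roots
$v_{\pm S}^{1/S}$ so that $|\arg g_1^\pm|<\pi/S$. Then, for either
boundary condition, $L$ has the basis property if and only if
$$
\re g_k^+=\re g_k^-\qquad\text{for }1\le k<S/2 .
$$
\end{Theorem}

\begin{proof}
The number $(g_1^\pm)^S$ is a positive multiple of
$v_{\pm(S-1)}^S/v_{\pm S}^{S-1}$, so the required choice of roots is
possible. With this choice the term $j=0$ dominates in both sums. Hence
all large eigenvalues are simple, and at them
$$
|m^+/m^-|\asymp\exp\sum_{1\le k<S/2}\re(g_k^+-g_k^-)\,n^{1-2k/S}.
$$
The assertion follows from Lemma~\ref{crit}(c).
\end{proof}

2. When two terms of (\ref{5.1}) have the same size, arithmetic enters.

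\begin{Theorem}\label{arith}
There is a family of potentials
$$
v_\sigma(x)=e^{-8ix}+e^{8ix}+\sum_{1\le|k|\le3}v_k(\sigma)e^{2ikx},
\qquad\sigma>0,
$$
whose coefficients are polynomials in $\sigma^{-1/2}$, such that for
either boundary condition $L(v_\sigma)$ has the basis property if and only
if $\sigma$ is rational.
\end{Theorem}

\begin{proof}
Take $v_{\pm4}^{1/4}=1$. For $k=1,2,3$, the number $g_k^+$ is a nonzero
multiple of $v_{4-k}$ plus a polynomial in those $v_l$ with $4-k<l\le3$.
The same is true of $g_k^-$ and the coefficients with negative indices.
Hence the six numbers $g_k^\pm$ can be prescribed, and the $v_k$ are
polynomials in them. We take
$$
g_1^\pm=(1+i)a,\qquad g_2^\pm=0,\qquad g_3^\pm=\frac{(1-i)ab_\pm}2,
$$
where $a=\pi/(4\sqrt\sigma)$ and $b_\pm=\pm\sqrt2$.

Then $\phi_1^\pm=\overline{\phi_0^\pm}$, $\phi_2^\pm=-\phi_0^\pm$,
$\phi_3^\pm=-\phi_1^\pm$, and
$$
\re\phi_0^\pm=a\sqrt n+O(n^{-1/2}),\qquad
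\im\phi_0^\pm=a\sqrt{n-b_\pm}+O(n^{-3/2}).
$$
So the modulus of the sum in (\ref{5.1}) equals
$$
2e^{\re\phi_0^\pm}\bigg(\Big|\cos\frac\pi4
\Big(\sqrt{(n-b_\pm)/\sigma}+n\Big)\Big|
+O\Big(\frac{\log n}n\Big)\bigg).
$$
Let $k(n)$ be an integer nearest to $\sqrt{n/\sigma}$ among those
congruent to $2-n$ modulo $4$. Put $X_n=n-\sigma k(n)^2$. The modulus of
the cosine is
$$
\Big|\sin\frac\pi4\Big(\sqrt{(n-b_\pm)/\sigma}-k(n)\Big)\Big|
\asymp\frac{|X_n-b_\pm|}{\sqrt n}.
$$
Consequently, if $n$ is large and both numbers $|X_n-b_\pm|$ exceed
$n^{-1/4}$, then the eigenvalues $\lambda_n^\pm$ are simple, and at them
\begin{equation}\label{5.2}
\Big|\frac{m^+}{m^-}\Big|\asymp\Big|\frac{X_n-\sqrt2}{X_n+\sqrt2}\Big| .
\end{equation}
The implied constants depend only on $\sigma$.

If $\sigma$ is rational, the $X_n$ lie in a fixed discrete subgroup of
$\mathbb Q$. They stay away from $\pm\sqrt2$, so (\ref{5.2}) is bounded
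above and below. By Lemma~\ref{crit}(c) there is a Riesz basis.

Let $\sigma$ be irrational, and fix $c\in\Gamma$ and a small $t>0$. By
Weyl's theorem, the numbers $\sigma k^2$ with $k\in\mathbb N$,
$k\equiv2-c\pmod4$, are equidistributed modulo $4$. So for infinitely many
such $k$ there is $n\equiv c\pmod4$ with
$$
t<n-\sigma k^2-\sqrt2<2t .
$$
For large $k$ we have $k=k(n)$. By (\ref{5.2}), $|m^+/m^-|\le Ct$ at
infinitely many simple eigenvalues. Since $t$ is arbitrary,
Lemma~\ref{crit}(c) shows that there is no basis.
\end{proof}

\section{Comments}

1. The exceptional case $R\equiv S\equiv2\pmod4$ of Theorem~\ref{main}
contains potentials with $R\ne S$ and $\tilde v\ne v$ that have the basis
property, for each of the two boundary conditions.

For $Per^+$, take $v=w^2+w'$, where $w$ is a trigonometric polynomial with
odd frequencies of both signs. Then $K=\partial-w$ is an intertwiner. For
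$Per^-$, put $t=e^{2ix}$ and
$$
v=-(t^3-t)^2+4(3t^3-t)-4t^{-2}.
$$
Here $R=2$, $S=6$, and (\ref{4.1}) is solved by $A=2i(t^3-t)$ and
$E=A^2/2+9-\lambda$. This gives an intertwiner of order two. The classical
examples with $R=S=2$ are the Whittaker--Hill potentials \cite{MW,HV}.
\bigskip

2. Every potential (\ref{1.2}) has infinitely many simple periodic or
antiperiodic eigenvalues. Otherwise Theorem~\ref{main} would give
intertwiners $K_1$ and $K_2$ of odd and even order. The operator
$\tilde K_2K_1$ would have odd order and commute with $L$. This is
equation (\ref{4.1}) with $D=0$ and $u=v$, and the first step of the proof
of Lemma~\ref{degree} excludes it.

A simple zero of $\Delta^2-4$ is an endpoint of an arc of
$\Delta^{-1}([-2,2])$, which is the spectrum of $L$ on the whole line.
Hence a trigonometric polynomial with spectrum $[0,\infty)$ cannot have
both positive and negative frequencies. For the conjectured description of
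general potentials with this spectrum, see \cite{Pa}.
\bigskip

3. The restriction in \cite{DM11} for $R=S=2$ can be removed.
Theorem~\ref{main} covers the unbalanced case, so let $|v_2|=|v_{-2}|$.
For $c\in\Gamma$ we have $H_c^+=w_0+\epsilon w_1$. The ratio of the two
terms in the proof of Proposition~\ref{asym} shows that
$w_1/w_0=e^{-2g_1^+}$, where $g_1^+=\pi v_1/(4\sqrt{v_2})$. So
$H_c^\pm\equiv0$ exactly when
\begin{equation}\label{6.1}
-v_{\pm1}^2/(4v_{\pm2})=s^2\quad\text{for an integer $s$ with }
(-1)^s=-\epsilon .
\end{equation}
Then $L$ has the basis property if and only if (\ref{6.1}) holds for both
signs or for neither.

Indeed, if it holds for neither, then $|m^+|\asymp|m^-|$ by (\ref{5.1}).
If it holds for both, Lemma~\ref{local} gives $M(\mu_n)=\epsilon I$, since
no $\psi_j$ is a multiple of a $\chi_k$ for large $n$. If it holds for one
sign only, then $M(\mu_n)\ne\epsilon I$ by (\ref{5.1}) for the other sign.
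Lemma~\ref{local} and (\ref{2.10}) then exclude a basis.
\bigskip

4. The case $R=S=1$ is settled in \cite{DM11}. The only trigonometric
polynomials for which we do not have an explicit criterion are therefore
the balanced ones with $S\ge3$ for which one of the numbers
$v_{\pm(S-1)}^S/v_{\pm S}^{S-1}$ lies in $(-\infty,0]$. By
Theorem~\ref{arith}, the potentials with the basis property do not form a
semialgebraic subset of this class, already for $S=4$.

\begin{thebibliography}{99}

\bibitem{DM06} P. Djakov and B. Mityagin, Instability zones of periodic
1-dimensional Schr\"odinger and Dirac operators, Russian Math. Surveys
{\bf 61} (2006), 663--766.

\bibitem{DM11} P. Djakov and B. Mityagin, Convergence of spectral
decompositions of Hill operators with trigonometric polynomial potentials,
Math. Ann. {\bf 351} (2011), 509--540.

\bibitem{DM12} P. Djakov and B. Mityagin, Criteria for existence of Riesz
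bases consisting of root functions of Hill and 1D Dirac operators, J.
Funct. Anal. {\bf 263} (2012), 2300--2332.

\bibitem{DM13} P. Djakov and B. Mityagin, Divergence of spectral
decompositions of Hill operators with two exponential term potentials,
arXiv:1210.3907.

\bibitem{DMq} P. Djakov and B. Mityagin, Combinatorial identities related
to eigenfunction decompositions of Hill operators: open questions,
arXiv:1210.0835.

\bibitem{DT} P. Dorey and R. Tateo, On the relation between Stokes
multipliers and the T-Q systems of conformal field theory, Nuclear Phys. B
{\bf 563} (1999), 573--602.

\bibitem{Ga} M. G. Gasymov, Spectral analysis of a class of second-order
non-self-adjoint differential operators, Funct. Anal. Appl. {\bf 14}
(1980), 11--15.

\bibitem{GT} F. Gesztesy and V. Tkachenko, A Schauder and Riesz basis
criterion for non-self-adjoint Schr\"odinger operators with periodic and
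antiperiodic boundary conditions, J. Differential Equations {\bf 253}
(2012), 400--437.

\bibitem{Gr} A. Grigis, Estimations asymptotiques des intervalles
d'instabilit\'e pour l'\'equation de Hill, Ann. Sci. \'Ecole Norm. Sup.
(4) {\bf 20} (1987), 641--672.

\bibitem{HV} A. D. Hemery and A. P. Veselov, Whittaker--Hill equation and
semifinite-gap Schr\"odinger operators, arXiv:0906.1697.

\bibitem{Ho} H. Hochstadt, A generalization of Borg's inverse theorem for
Hill's equations, J. Math. Anal. Appl. {\bf 102} (1984), 599--605.

\bibitem{Le} B. Ya. Levin, Distribution of Zeros of Entire Functions,
Amer. Math. Soc., Providence, 1980.

\bibitem{MW} W. Magnus and S. Winkler, Hill's Equation, Interscience, New
York, 1966.

\bibitem{Ma} A. S. Makin, Convergence of expansions in the root functions
of periodic boundary value problems, Dokl. Math. {\bf 73} (2006), 71--76.

\bibitem{Ol} F. W. J. Olver, Asymptotics and Special Functions, Academic
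Press, New York, 1974.

\bibitem{Pa} V. G. Papanicolaou, Non-self-adjoint Hill operators whose
spectrum is a real interval, arXiv:2409.10266.

\bibitem{SS03} A. M. Savchuk and A. A. Shkalikov, Sturm--Liouville
operators with distribution potentials, Trans. Moscow Math. Soc. {\bf 64}
(2003), 143--192.

\bibitem{Si} Y. Sibuya, Global Theory of a Second Order Linear Ordinary
Differential Equation with a Polynomial Coefficient, North-Holland,
Amsterdam, 1975.

\end{thebibliography}

\end{document}
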